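\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hf}{\mathcal{H}_f}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{The fractional Haemers bound can be uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh and Cox asked whether the fractional Haemers bound on the Shannon capacity of a graph is always attained, and whether it is computable. We answer both questions negatively over every field of characteristic zero, by constructing a single graph whose fractional Haemers bound is an uncomputable real number. It follows that no algorithm approximates this bound within a constant factor, and that for some fixed number of subspaces the valid linear rank inequalities cannot be enumerated.
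\end{abstract}

\maketitle

\section{Introduction}

Write $\boxtimes$ for the strong product of graphs and $\alpha$ for the independence number. The \emph{Shannon capacity} \cite{Sha} of a graph $G$ is $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$. Its classical upper bounds are the theta function of Lov\'asz \cite{Lov} and the rank bound of Haemers \cite{Hae}.

Blasiak \cite{Bla}, and independently Bukh and Cox \cite{BC}, strengthened the rank bound as follows. Given a field $\F$, consider matrices $M$ over $\F$ with one $d\times d$ block $M_{uv}$ for each pair of vertices, such that $M_{vv}=I_d$, and $M_{uv}=0$ when $u$ and $v$ are distinct and non-adjacent. The \emph{fractional Haemers bound} $\Hf(G;\F)$ is the infimum of $\rank(M)/d$ over all $d$ and all such $M$. It is at least $\Theta(G)$, and Bukh and Cox proved that it is multiplicative under $\boxtimes$. It is one of the basic points of the asymptotic spectrum of graphs \cite{Zui}, and it is also the optimal rate of a vector linear index code over $\F$ \cite{Bla}.

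The theta function can be computed to any accuracy by semidefinite programming. For $\Hf$ one faces an infimum over matrices of unbounded size. The first open problem in \cite{BC} asks whether this infimum is attained, and whether it can be computed. Recall that a real number is \emph{computable} if some algorithm approximates it to any prescribed accuracy. We prove the following.

\begin{theorem}\label{thm:main}
There are a graph $G$ and an uncomputable real number $h$ such that $\Hf(G;\F)=h$ for every field $\F$ of characteristic zero.
\end{theorem}

In particular $h$ is transcendental, so the infimum is not attained. Multiplicativity rules out even very rough approximation.

\begin{cor}\label{cor:approx}
Let $\F$ have characteristic zero, and let $g(N)=N^{o(1)}$ be a computable function. No algorithm approximates $\Hf(\,\cdot\,;\F)$ on all $N$-vertex graphs within a factor $g(N)$.
\end{cor}

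Lower bounds on $\Hf$ are usually proved with \emph{linear rank inequalities} \cite{DFZ}. These are inequalities $\sum_{S}c_S\dim\sum_{i\in S}X_i\geq0$, with integer coefficients, that hold for all subspaces $X_1,\dots,X_n$ of a finite-dimensional space. It was recently shown that the cones they define need not be polyhedral \cite{NP}. In characteristic zero, they have no effective description at all.

\begin{cor}\label{cor:rank}
There is an integer $n$ such that, over any field of characteristic zero, the set of valid linear rank inequalities on $n$ subspaces is not recursively enumerable. In particular, validity is undecidable.
\end{cor}

\textbf{Remark.} The closest earlier result is that of K\"uhne and Yashfe \cite{KY}: it is undecidable whether a matroid is a limit of normalized subspace arrangements. Slofstra \cite{Slf} proved an analogous statement for linear system games. These theorems concern exact membership. They give no lower bound on the error in a negative instance, and so do not exclude approximation. For unitary matrices, with errors measured in the Hilbert--Schmidt norm, approximation is excluded by $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}; see also \cite{TV} and, for groups, \cite{ALT}. Those results do not apply to $\Hf$, where the matrices are arbitrary and errors are measured by rank, and we do not use them. Our only input from computability theory is Slobodskoi's theorem on finite quotients of groups.

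The proof turns $\Hf$ into a question about matrices that satisfy the relations of a group up to an error of small rank. We build a group, out of finite groups, for which two things hold. Such matrices are nearly unitary for a suitable inner product, and nearly unitary approximate solutions are close to exact representations. Both losses are linear in the error. So a word that dies in every finite quotient is nearly trivial in every approximate solution, however hard its triviality is to prove. We then make $\Hf$ compute the probability that a random word survives in some finite quotient.

The paper is organized as follows. Section~\ref{sec:graphs} converts systems of matrix equations into graphs. Section~\ref{sec:group} defines the group, Section~\ref{sec:stab} corrects its approximate unitary representations, and Section~\ref{sec:rank} passes from rank to unitarity. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists some open problems.

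Throughout, $\|\cdot\|$ is the unnormalized Hilbert--Schmidt norm, $\|\cdot\|_\op$ is the operator norm, and the identity matrix counts as an involution.

\section{From equations to graphs}\label{sec:graphs}

Write $u\not\sim v$ if $u$ and $v$ are distinct and non-adjacent. An \emph{$(n,d)$-representation} of $G$ over $\F$ consists of idempotents $P_v\in\F^{n\times n}$ of rank $d$ with $P_uP_v=0$ whenever $u\not\sim v$. Factoring $P_v=B_vA_v^T$ recovers the notion of the same name in \cite[Section 2.1]{BC}, so $\Hf(G;\F)$ is the infimum of $n/d$ over such representations. A finitely generated field of characteristic zero embeds in $\C$. Hence, in characteristic zero,
\[
\Hf(G;\C)\leq\Hf(G;\F)\leq\Hf(G;\Q).
\]

A \emph{system} $\Sigma$ has finitely many variables, one of which is called $x^*$, and finitely many relations of two kinds:
\[
\text{\emph{equations} }\ xyz=1,\qquad\text{\emph{clauses} }\ (1+\alpha x)(1+\beta y)=0\quad(\alpha,\beta\in\{\pm1\}).
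\]
For a real $e>0$, an \emph{$e$-solution} of dimension $d$ assigns to each variable an involution in $\GL_d(\C)$ so that every relation holds up to a matrix of rank at most $e$. Any fixed polynomial identity that follows from the relations then holds up to rank $O(e)$. The \emph{score} of the solution is $\dim\ker(x^*-1)$. The solution is \emph{rational} if its matrices are rational and symmetric. We say that $\Sigma$ has \emph{value} $\omega$ if
\begin{enumerate}[label=(\alph*)]
\item every $e$-solution of dimension $d$ has score at most $\omega d+O(e)$, and
\item for every $\eta>0$ there is a rational $\eta d$-solution, of some dimension $d$, that satisfies all the equations exactly and has score at least $(\omega-\eta)d$.
\end{enumerate}

\begin{prop}\label{prop:graph}
If $\Sigma$ has value $\omega$, then for every large integer $L$ there is a graph $G$ with $\Hf(G;\F)=6+(1-\omega)/L$ for every field $\F$ of characteristic zero.
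\end{prop}
\begin{proof}
Introduce symbols $s_1,s_2,s_3$, and symbols $x_1,x_2,x_3$ for each variable $x$. The symbol $x_i$ will stand for $xs_i$. Form the following \emph{triples}: $(s_1,s_2,s_3)$; the triples $(x_1,x_2,s_3)$, $(x_2,x_3,s_1)$ and $(x_3,x_1,s_2)$ for each variable $x$; and $(x_1,y_2,z_3)$ for each equation $xyz=1$. A vertex in $V_0$ is a triple together with signs for its members, with product $1$. The vertex set of $G$ is $V_0\cup\{u_0,\dots,u_{2L}\}$, and the non-adjacent pairs are these:
\begin{itemize}[leftmargin=*]
\item two vertices of $V_0$ that give different signs to a common symbol;
\item for each clause $(1+\alpha x)(1+\beta y)=0$ and all signs with $\sigma_1\sigma_2\sigma_3=1$, the triple $(x_1,x_2,s_3)$ with signs $(\alpha\sigma_1,\alpha\sigma_2,\sigma_3)$, and the triple $(y_2,y_3,s_1)$ with signs $(\beta\sigma_2,\beta\sigma_3,\sigma_1)$;
\item $u_j$ and $u_{j+1}$, with indices modulo $2L+1$;
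\item $u_j$ for $j\neq0$, and any vertex of $V_0$;
\item $u_0$ and the three vertices on $(x_1^*,x_2^*,s_3)$ whose signs are not all $1$;
\item $u_0$ and the two vertices on $(s_1,s_2,s_3)$ with $s_1=-1$.
\end{itemize}
Suppose that the $s_i$ are involutions with product $1$ that commute with all variables, that $x_i=xs_i$, and that each vertex of $V_0$ gets its joint spectral projection. Then for a pair of the second kind, the product of the two projections is $\frac14(1+\alpha x)(1+\beta y)$ times the projection onto $\{s_i=\sigma_i\text{ for all }i\}$.

\textit{Upper bound.} Take a solution as in (b), with score $\omega'd$, and put $d'=(1-\omega')d$. By taking direct sums we may assume $L\mid d'$. Tensor with the regular representation of $\Z_2^2$, and let the $s_i$ be its three nontrivial elements. The members of a triple are commuting involutions of trace zero with product $1$, so their four joint eigenspaces have dimension $d$. Assign these spaces to $V_0$.

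Put $n'=2d+d'/L$, and lay $2L+1$ consecutive arcs of lengths $d',d,\dots,d$ along a cycle with $n'$ points. They close up after $L$ turns, and cyclically consecutive arcs are disjoint. In a further summand $\Q^{n'}$, give $u_j$ the coordinate subspace of the $j$th arc. Give $u_0$ in addition the space on which $x^*=s_1=s_2=1$, which has dimension $\omega'd$. Non-adjacent vertices now have orthogonal subspaces, except for the pairs that come from clauses, where the product of the projections has rank at most $\eta d$. Removing $O(\eta d)$ dimensions from each subspace repairs these pairs. Letting $\eta\to0$ gives $\Hf(G;\Q)\leq6+(1-\omega)/L$.

\textit{Lower bound.} Take an $(n,d)$-representation over $\C$, and let $X_v$ be the image of $P_v$. Put $W=\sum_{v\in V_0}X_v$ and $e=\dim W-4d$, and restrict the $P_v$ with $v\in V_0$ to $W$. The four idempotents of a triple annihilate one another, so their sum $P$ has corank $e$. Represent a member of the triple by the involution that acts by its sign on each of the four images and by $1$ on $\ker P$. If one symbol gets involutions $M,M'$ from triples with sums $P,P'$, then $P(M-M')P'=0$, and so $\rank(M-M')\leq2e$.

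The following statements therefore hold up to rank $O(e)$. Each symbol is a single involution, and the members of each triple commute and have product $1$. So the $s_i$ commute with all symbols, and $x:=x_is_i$ does not depend on $i$. These matrices $x$ satisfy the equations and, on summing over the signs $\sigma_i$, the clauses. Compress them to the $d$-dimensional space of the vertex $s_1=s_2=s_3=1$, and correct them to exact involutions. This gives an $O(e)$-solution of dimension $d$.

Up to rank $O(e)$, the idempotent $P_{u_0}$ annihilates the images of $1-\frac14(1+x_1^*)(1+s_3)$ and $1-s_1$. So its rank on $W$ is at most the score plus $O(e)$. By (a), this is at most $\omega d+Ce$, where $C$ does not depend on $L$.

Now pass to the quotient by $W$, whose dimension is $n'=n-4d-e$. For $j\neq0$, the image $Y_j$ of $X_{u_j}$ has dimension $d_j=d$. It meets the sum of the images of its two cyclic neighbours trivially, since $P_{u_j}$ annihilates those spaces and $W$. The space $X_{u_0}\cap(W+X_{u_1}+X_{u_{2L}})$ lies in $P_{u_0}W$. So the image of $X_{u_0}$ contains a subspace $Y_0$ of dimension $d_0\geq(1-\omega)d-Ce$ that meets $Y_1+Y_{2L}$ trivially. It follows that
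\[
\dim(Y_{j-1}\cap Y_{j+1})\geq d_{j-1}+d_j+d_{j+1}-n'.
\]
As $Y_0\cap Y_{2L}=0$, we get
\[
0=\dim\bigcap_{j=0}^LY_{2j}\geq\sum_{j=1}^L\dim(Y_{2j-2}\cap Y_{2j})-\sum_{j=1}^{L-1}d_{2j}\geq\sum_{j=0}^{2L}d_j-Ln'.
\]
(This is a weighted form of the usual odd cycle argument; compare \cite{BKL,BC}.) Hence $n\geq6d+e+((1-\omega)d-Ce)/L$, which suffices when $L\geq C$.
\end{proof}

We shall also impose \emph{conjugacies} $xyx=z$. These include commutation relations, as the case $z=y$. The following device is due to Slofstra \cite{Slf}.

\begin{lemma}\label{lem:conj}
A conjugacy $xyx=z$ is a consequence of six equations in $x,y,z$ and seven new variables. Conversely, rational symmetric involutions with $xyx=z$ and $yz=zy$ extend, after tensoring with $I_2$, to an exact rational solution of these equations.
\end{lemma}
\begin{proof}
Use $xy_1y_2=yy_2y_3=y_3y_4y_5=xy_5y_6=zy_6y_7=y_1y_4y_7=1$. Three involutions with product $1$ commute, so $xy\cdot xz=y_1y_3\cdot y_5y_7=y_1y_4y_7=1$. For the converse, $c=yz$ is an involution that commutes with $x,y,z$, and $xy=cyx$. Take $y_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $y_6=\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)$, so that $y_6y_2=cy_2y_6$. Then $y_3=yy_2$ commutes with $y_5=xy_6$. With $y_1=xy_2$ and $y_7=zy_6$ we have $y_1y_7=y_3y_5$, and we call this involution $y_4$.
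\end{proof}

\section{The group}\label{sec:group}

\begin{theorem}[Slobodskoi \cite{Slo}; see {\cite[Theorem 2.1]{BW}}]\label{thm:slob}
There is a finitely presented group $\Delta$, with a finite symmetric generating set $\mathcal A$, for which the following set is recursively enumerable but not recursive:
\[
\N=\{\text{words over $\mathcal A$ that are nontrivial in some finite quotient of $\Delta$}\}.
\]
\end{theorem}

Fix a finite connected two-dimensional simplicial complex $Y$ with $\pi_1(Y,y_0)=\Delta$, in which every vertex and every edge lies in a triangle. Our construction has two parameters, a large integer $m$ and a large power $q$ of $2$, which are chosen in this order.

\subsection{Definition}

Let $I$ be a set of $k=9m$ \emph{positions}, divided into \emph{clusters} $I_1,\dots,I_9$ of size $m$. An \emph{ordinary site} consists of a triangle $\phi$ of $Y$, an index $s\in[9]$, and a map $a\colon I\to\phi$ that is constant on every cluster other than $I_s$. We call $s$ its \emph{free} index. For each vertex $y$ of $Y$ we add a \emph{hub}, which has forty times as many sites as there are ordinary sites. These sites all carry the constant map $y$, and have no free index. Let $\Omega$ be the set of all sites. We denote a site and its map by the same letter.

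For $F\subseteq\Omega$, let $\SL(F)$ be the special linear group over $\F_q$ on the coordinates $F$. For $S\subseteq I$, let $K_S$ be the product of the groups $\SL(F)$, where $F$ runs over the classes of sites with a given restriction to $S$. We abbreviate $K_{\{i\}}$ and $K_{\{i,j\}}$ to $K_i$ and $K_{ij}$. Define $\Gamma$ to be the free product of the $K_i$, with the copies of $K_{ij}$ in $K_i$ and $K_j$ identified.

Let $x_{ab}(\lambda)$ be the elementary matrix with entry $\lambda$ in place $(a,b)$. A \emph{root subgroup} is a group $\{x_{ab}(\lambda):\lambda\in\F_q\}$. By Steinberg's theorem \cite[\S6]{Ste}, $\SL_n(\F_q)$ is presented for $n\geq3$ by
\begin{equation}\label{eq:st}
\begin{gathered}
x_{ab}(\lambda)x_{ab}(\mu)=x_{ab}(\lambda+\mu),\qquad[x_{ab}(\lambda),x_{cd}(\mu)]=1\quad(b\neq c,\ a\neq d),\\
x_{ab}(\lambda)x_{bc}(\mu)x_{ab}(\lambda)^{-1}=x_{bc}(\mu)x_{ac}(\lambda\mu)\quad(a\neq c).
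\end{gathered}
\end{equation}
So $\Gamma$ is generated by the involutions $x_{ab}(\lambda)$, for distinct sites $a,b$ that agree at some position, subject to those relations \eqref{eq:st} that lie in a single $K_i$.

We also need an extension $\Gamma^+$. Add two sites $\infty,\infty'$ that carry the constant map $y_0$. Allow the new generators $x_{a\infty}(\lambda)$, $x_{\infty'a}(\lambda)$ and $x_{\infty'\infty}(\lambda)$, but not their transposes, and define $K_S^+$ and $\Gamma^+$ from the allowed generators as before. The relations \eqref{eq:st} still present $K_i^+$, which is the semidirect product of $K_i$ with a Heisenberg group. Fix a site $o\in\Omega$ in the hub of $y_0$, and put
\[
z=x_{o\infty}(1),\qquad z'=x_{\infty'o}(1),\qquad J=x_{\infty'\infty}(1),\qquad\text{so that }\ z'zz'=zJ.
\]

If $i,j,l$ lie in different clusters, then
\begin{equation}\label{eq:gen}
K_i^+=\langle K_{ij}^+,K_{il}^+\rangle.
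\end{equation}
Indeed, let $a(i)=y$, and change the values of $a$ on the cluster of $j$ to $y$. The new site agrees with $a$ at $i$ and $l$, and with the hub of $y$ at $i$ and $j$. This gives all of $K_i$, and the remaining generators are obtained from $z$ and $z'$. In particular, $\Gamma^+$ is generated by any three groups $K_i^+$ from different clusters.

\subsection{Angles}

The estimates here are of a standard type; see \cite{DJ,EJ,Kas}. For a subgroup $M$, let $P_M$ be the projection onto the $M$-invariant vectors of a given unitary representation. We call $\|P_MP_N-P_{\langle M,N\rangle}\|_\op$ the \emph{cosine} of $M$ and $N$.

\begin{lemma}\label{lem:poincare}
Suppose that $M$ is generated by $M_1,\dots,M_R$, and that any two of these have cosine at most $1/2R$. Then $\|v-P_Mv\|^2\leq2\sum_\alpha\|v-P_{M_\alpha}v\|^2$ for every vector $v$.
\end{lemma}
\begin{proof}
Put $Q_\alpha=1-P_{M_\alpha}$. Decomposing a pair of projections into blocks of size at most two shows that $Q_\alpha Q_\beta+Q_\beta Q_\alpha\geq-\frac1{2R}(Q_\alpha+Q_\beta)$. So $D=\sum Q_\alpha$ satisfies $D^2\geq D/2$, that is, $D\geq(1-P_M)/2$.
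\end{proof}

\begin{lemma}\label{lem:angle}
Fix $n$, and let $M,N\leq\SL_n(\F_q)$ each be generated by root subgroups. Their cosine is $O_n(q^{-1/2})$ in every unitary representation of $\langle M,N\rangle$.
\end{lemma}
\begin{proof}
Two root subgroups $X,X'$ either commute, or generate a Heisenberg group of order $q^3$, or generate $\SL_2(\F_q)$. In the last two cases the map $(x,x',x'')\mapsto xx'x''$ is injective on $X\times(X'\setminus1)\times X$. So $\|P_XP_{X'}P_X-P_{\langle X,X'\rangle}\|_\op=O(1/q)$, and the cosine is $O(q^{-1/2})$. In particular, all the projections $P_X$ commute up to $O(q^{-1/2})$. Let $B_M$ be the product of the $P_X$ over the root subgroups that generate $M$. Then $\|(1-P_X)B_M\|_\op=O_n(q^{-1/2})$ for each of these $X$, and Lemma~\ref{lem:poincare} gives $\|B_M-P_M\|_\op=O_n(q^{-1/2})$. In the same way, $B_MB_N$ is that close to $P_{\langle M,N\rangle}$.
\end{proof}

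Once $m$ is fixed, we choose $q$ so large that all these cosines, for $n=|\Omega|+2$, are less than $1/(300(k+|\Omega|^2))$.

\subsection{Transpositions}

For a graph $X$, let $W(X)$ be the group generated by involutions $t_{ab}$, one for each edge, such that disjoint edges commute and $t_{ab}t_{bc}t_{ab}=t_{ac}$ for every triangle. Groups like this are studied in \cite{RTV}. Let $H_a$ be the subgroup generated by the edges that avoid $a$. For a path $\gamma=(a_0,\dots,a_l)$, put $T(\gamma)=t_{a_0a_1}\cdots t_{a_{l-1}a_l}$. Homotopy refers to the clique complex of $X$, and \emph{twins} are vertices with the same closed neighbourhood.

\begin{lemma}\label{lem:token}
Let $X$ be a finite connected graph in which every vertex has at least three twins other than itself.
\begin{enumerate}
\item For a path $\gamma$ from $a$ to $b$ we have $T(\gamma)H_bT(\gamma)^{-1}=H_a$, and the coset $T(\gamma)H_b$ depends only on the homotopy class of $\gamma$.
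\item If $X$ is simply connected, then $W(X)$ is the symmetric group on its vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This part needs only one twin per vertex. We show that $t_{ab}H_at_{ab}\subseteq H_b$ for each edge $ab$. It suffices to consider $u=t_{ab}t_{bc}t_{ab}$ with $c\neq a$. If $abc$ is a triangle, then $u=t_{ac}$. Otherwise $b$ has a twin $b'\notin\{a,c\}$. Since $t_{ab}t_{bb'}t_{ab}=t_{ab'}$ commutes with $t_{bc}$, the element $t_{bb'}$ commutes with $u$. So $u=t_{bb'}ut_{bb'}=t_{ab'}t_{b'c}t_{ab'}\in H_b$. Homotopy invariance follows because $t_{ab}t_{bc}=t_{ac}t_{ab}\in t_{ac}H_c$ for a triangle $abc$.

(2) Fix a vertex $a$ with twins $a_1,a_2,a_3$. The graph $X-a$ is again simply connected, and $t_{aa_1}$ commutes with every edge that avoids $a$ and $a_1$. Apply (1) to $X-a$. It shows that $\tau_b=T(\gamma)t_{aa_1}T(\gamma)^{-1}$ does not depend on the path $\gamma$ from $b$ to $a_1$ in $X-a$, and that conjugation by an edge of $X-a$ permutes the $\tau_b$ by the corresponding transposition. If $b$ is adjacent to $a$, then $\tau_b=t_{ab}$.

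For each edge $bc$ of $X-a$ we have $t_{bc}=\tau_b\tau_c\tau_b$. Indeed, this holds for $a_1a_2$, it passes by conjugation from one side of a triangle to another, and thanks to the twins any two edges are joined by a chain of triangles. So the $\tau_b$ generate $W(X)$. Any three of them are simultaneously conjugate to $t_{aa_1},t_{aa_2},t_{aa_3}$, and hence satisfy $\tau_b^2=(\tau_b\tau_c)^3=(\tau_b\tau_c\tau_b\tau_d)^2=1$. These are defining relations for the symmetric group \cite[\S6.2]{CM}.
\end{proof}

Choose one position in each cluster. The \emph{shadow} of a site is the $9$-tuple of its values at these positions. Two sites are \emph{close} if their shadows differ in at most two coordinates. An index $s$ is \emph{good} for a pair of sites if it is free for neither and they agree on $I_s$. For a close pair, at most four indices are not good. Hence
\begin{equation}\label{eq:good}
\text{any two close pairs, and any three mutually close sites, have a common good index.}
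\end{equation}

\begin{lemma}\label{lem:sc}
Consider a nonempty set of sites whose set of shadows is closed under replacing any coordinate by a fixed vertex $y$. Its closeness graph is connected and simply connected.
\end{lemma}
\begin{proof}
Sites with the same shadow are twins, so we may work with shadows. Those that agree outside two given coordinates form a clique. So each edge is homotopic to a path, through tuples with $y$ in these coordinates, whose steps change only one coordinate. For the same reason, a loop of such steps is homotopic to the loop obtained by setting one coordinate to $y$ throughout. Do this for each coordinate in turn.
\end{proof}

Let $X^*$ be the closeness graph on $\Omega$. As $q$ is even, $t_{ab}=x_{ab}(1)x_{ba}(1)x_{ab}(1)$ is the matrix of a transposition, and by \eqref{eq:good} these elements define a homomorphism $W(X^*)\to\Gamma$. Send each vertex of $Y$ to a site in its hub, with $y_0\mapsto o$. Send each edge $yy'$ to a path in $X^*$ through sites with values in $\{y,y'\}$. By Lemma~\ref{lem:sc}, this defines a homomorphism $\Delta\to\pi_1(X^*,o)$. Represent each letter of $\mathcal A$ by an edge loop in $Y$. A word $w$ over $\mathcal A$ then gives a loop in $X^*$, and so a word $T_w$ in the generators of $\Gamma$, with $T_{ww'}=T_wT_{w'}$. Put $z_w=T_wzT_w^{-1}$.

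\begin{lemma}\label{lem:honest}
For every finite set of words there is a representation of $\Gamma^+$ by signed permutation matrices with the following properties. We have $J=-1$, and the conjugates of $z$ by elements of $\Gamma$ commute with one another. For $w$ in the given set, $z'z_wz'$ equals $z_w$ if $w\in\N$, and $-z_w$ otherwise.
\end{lemma}
\begin{proof}
Choose a finite quotient $\Phi$ of $\Delta$ in which all the given words from $\N$ survive. There are elements $h(y,y')\in\Phi$, for equal or adjacent vertices of $Y$, such that $h(y,y')h(y',y'')=h(y,y'')$ within each simplex, and such that the product along the loop of a word $w$ is its image $\bar w\in\Phi$. For each site $a$, let $y_a$ be one of its values. Let $D_i$ be the diagonal matrix over $R=\F_q[\Phi]$ with entries $h(y_a,a(i))$. The matrix $D_j^{-1}D_i$ has entries $h(a(j),a(i))$, and so commutes with $K_{ij}^+$. Hence $g\mapsto D_igD_i^{-1}$, for $g\in K_i^+$, defines a homomorphism on $\Gamma^+$.

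Its image lies in the finite group of invertible matrices over $R$ whose row $\infty$ and column $\infty'$ are those of the identity. The conjugates of $z$ by $\Gamma$ differ from the identity only in column $\infty$, so they commute. Following the path shows that $z_w\mapsto x_{o\infty}(\bar w)$, and so $z'z_wz'\mapsto x_{o\infty}(\bar w)x_{\infty'\infty}(\bar w)$. The subgroup $x_{\infty'\infty}(R)$ is central. Take a character $\chi$ of $(\F_q,+)$ with $\chi(1)=-1$, apply it to the coefficient of the identity of $\Phi$, and induce the resulting character of $x_{\infty'\infty}(R)$ to the whole group.
\end{proof}

\section{Correcting unitary approximations}\label{sec:stab}

In this section a \emph{representation} is a unitary representation on a finite-dimensional subspace of a fixed infinite-dimensional Hilbert space $\mathcal K$, extended by zero. A \emph{family} consists of a representation $\pi_i$ of $K_i$ for each $i\in I$. Its \emph{defect} is the maximum of $\|\pi_i(g)-\pi_j(g)\|$ over all $i,j$ and $g\in K_{ij}$.

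\begin{prop}\label{prop:stab}
If $m$ and then $q$ are large enough, then for every family of defect $\delta$ there is a representation $\pi$ of $\Gamma$ with $\|\pi(g)-\pi_i(g)\|=O(\delta)$ for all $i$ and all $g\in K_i$.
\end{prop}

We shall halve the defect by a vote among the $k$ positions. The outcome is insensitive to any one voter, and Lemma~\ref{lem:poincare} turns this into a gain. The linearized statement is Garland's vanishing theorem \cite{Gar}, which was applied to stability in \cite{DGLT}. The vote only repairs certain subgroups, one for each cluster, so we first explain how to rebuild the $K_i$ from these at a cost that does not depend on $m$.

\subsection{Rebuilding the finite groups}

A unitary-valued map $\sigma$ on a group is \emph{$\gamma$-multiplicative} if $\|\sigma(gh)-\sigma(g)\sigma(h)\|\leq\gamma$ for all $g,h$. In this subsection, ``bounded'' and $O(\cdot)$ refer to constants that depend only on $Y$, and $\approx$ means equality up to $O(\gamma)$. Since the norm is unitarily invariant, a derivation that uses boundedly many approximate relations remains valid up to $\approx$.

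\begin{lemma}[Gowers--Hatami \cite{GH}; see also \cite{DOT}]\label{lem:gh}
If $\sigma$ is a $\gamma$-multiplicative map from a finite group $K$ to the unitary group of a finite-dimensional $H\subset\mathcal K$, then some representation $\pi$ of $K$ has $\|\pi(g)-\sigma(g)\|\leq5\gamma$ for all $g$.
\end{lemma}
\begin{proof}
Define an isometry $V\colon H\to L^2(K,H)$ by $(Vv)(h)=\sigma(h^{-1})v$, and let $\lambda$ be left translation. Then $\|\lambda(g)V-V\sigma(g)\|\leq\gamma$. So the average of the $\lambda$-conjugates of $VV^*$ is within $2\gamma$ of $VV^*$. Its spectral projection $P$ for $[\frac12,1]$ is a nearest projection to it, so $\|P-VV^*\|\leq4\gamma$. Take $\pi=\lambda P$, and embed $L^2(K,H)$ in $\mathcal K$ so that $V$ becomes the inclusion.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $F_0,F_1,F_2\subset F$ have disjoint complements of equal size $c\leq|F|/37$. Suppose that $\gamma$-multiplicative maps on the groups $A_j=\SL(F_j)$ agree up to $\gamma$ on the pairwise intersections. Then there is an $O(\gamma)$-multiplicative map on $\SL(F)$ that agrees with them up to $O(\gamma)$ on $A_0$ and $A_1$.
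\end{lemma}
\begin{proof}
Write $\sigma$ for any of the given maps. A \emph{frame} is a pair of linear maps $\iota\colon\F_q^c\to\F_q^F$ and $\kappa\colon\F_q^F\to\F_q^c$ with $\kappa\iota=1$. Two frames are \emph{orthogonal} if $\kappa\iota'=\kappa'\iota=0$. The group $A_j$ is the stabilizer of the coordinate frame $f_j$ on $F\setminus F_j$. The group $\SL(F)$ is transitive on ordered pairs, and on ordered triples, of orthogonal frames. By counting dimensions, any $18$ frames are orthogonal to a common frame.

Given $g\in\SL(F)$, choose $a\in A_0$ so that $af_1$ is orthogonal to $gf_0$. Then $a^{-1}gf_0=bf_0$ for some $b\in A_1$, and so $g=aba'$ with $a'\in A_0$. Put $\rho(g)=\sigma(a)\sigma(b)\sigma(a')$. It now suffices to show that $\prod\sigma(b_i)\approx1$ whenever $b_1\cdots b_l=1$, with $l\leq9$ and $b_i\in A_0\cup A_1$.

Let $g_i=b_1\cdots b_i$, and choose a frame $f$ orthogonal to all $g_if_0$ and $g_if_1$. Choose $h_i\in A_0\cap A_1$ with $g_ih_if_2=f$ and $h_l=h_0$. Then $b_i'=h_{i-1}^{-1}b_ih_i$ fixes $f_2$, so it lies in $A_2$ as well as in the group that contains $b_i$. Since $\prod b_i'=1$, we get $\prod\sigma(b_i)\approx\sigma(h_0)\prod\sigma(b_i')\,\sigma(h_0)^{-1}\approx1$.
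\end{proof}

For $s,t\in[9]$, let $L_{st}$ be the product of the groups $\SL(F)$, where $F$ runs over the classes of sites for which neither $s$ nor $t$ is free and which have given values on $I_s$ and $I_t$. Put $L_s=L_{ss}$. For a position $i$, define $L_s^i\leq L_s\cap K_i$ by dividing the classes of $L_s$ according to the value at $i$.

\begin{lemma}\label{lem:rebuild}
Let $i,j\in I$, possibly equal.
\begin{enumerate}
\item Every element of $K_{ij}$ is a product of boundedly many elements of the groups $L_s^i\cap L_s^j$.
\item Suppose that $\sigma_s\colon L_s\to U(H)$ are $\gamma$-multiplicative, and that $\sigma_s,\sigma_t$ agree up to $\gamma$ on $L_{st}$. Then some $O(\gamma)$-multiplicative map $\rho_i\colon K_i\to U(H)$ has $\rho_i\approx\sigma_s$ on $L_s^i$ for every $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Mark two positions in each cluster, including $i$ and $j$. Group the ordinary sites into \emph{blocks} according to their triangle, their free index and their values at the marked positions. Each block has $3^{m-2}$ sites. Cut the hubs into blocks of the same size. The number of blocks is bounded. Order each block, so that permutations of blocks become matrices.

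We use the following fact repeatedly. Given a connected graph on a set of blocks, every element of $\SL$ of their union is a product of boundedly many elements of the \emph{edge groups} $\SL(B\cup B')$. Indeed, the transpositions along edges generate all permutations of the blocks, so we may assume that the graph is complete, and then we use block Gaussian elimination.

(1) Let $B,B'$ lie in one class of $K_{ij}$, with value $y$ at $i$. Choose $s$ that is free for neither, with $i,j\notin I_s$. Changing the value on $I_s$ to $y$ gives blocks $\tilde B,\tilde B'$. Consecutive blocks in $B,\tilde B,\tilde B',B'$ have a good index $t$, so their edge group lies in $L_t^i\cap L_t^j$.

(2) Take shadows at marked positions that include $i$. For a vertex $y$, let $X_y$ be the closeness graph on the blocks with value $y$ at $i$. Every shadow that occurs belongs to at least nine ordinary blocks. So by Lemmas~\ref{lem:token} and~\ref{lem:sc}, $W(X_y)$ is the symmetric group on $X_y$.

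Define $\sigma$ on an edge group to be $\sigma_s$ for any good index $s$. Up to $\approx$, the choice does not matter. Define $\sigma$ in the same way on $\SL(Z)$, where $Z$ is the hub of $y$; here every index is good. By \eqref{eq:good}, the images of the edge transpositions satisfy the relations of $W(X_y)$ up to $\approx$. There are boundedly many possibilities for $X_y$, so $\sigma$ extends to an $O(\gamma)$-multiplicative map on the permutations of $X_y$. On permutations of the hub blocks it agrees with $\sigma$ on $\SL(Z)$, because these blocks form a clique.

Let $F\subseteq X_y$ have at most as many blocks as $Z$. Choose a permutation $p$ of the blocks with $pF\subseteq Z$, and put
\[
\sigma_F(g)=\sigma(p)^{-1}\sigma(pgp^{-1})\sigma(p)\qquad(g\in\SL(F)).
\]
Up to $\approx$, this does not depend on $p$. Indeed, any other choice has the form $p_1p_2p$, where $p_1$ permutes the hub blocks and $p_2$ fixes each block of $pF$. The graph $X_y-pF$ is connected, so $p_2$ is a bounded product of edge transpositions that avoid $pF$. Each of these lies in a common $L_s$ with $\SL(pF)$, and commutes with it there. Consequently the maps $\sigma_F$ are compatible under inclusion, and under conjugation by block permutations.

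If $F$ is an edge, then $\sigma_F\approx\sigma$. This is clear for an edge in the hub. It passes from one side of a triangle to another by conjugation, using \eqref{eq:good}, and any two edges are joined by a chain of triangles.

Now apply Lemma~\ref{lem:cone} to $X_y$. The complement of $F_0$ consists of the ordinary blocks, and the complements of $F_1$ and $F_2$ lie in the hub. We get an $O(\gamma)$-multiplicative map $\rho^y$ on $\SL(X_y)$ that agrees with $\sigma_{F_0}$ and $\sigma_{F_1}$. It also agrees with $\sigma_{F_2}$, by bounded generation. Every edge lies in some $F_j$, so $\rho^y\approx\sigma$ on all edge groups.

For $y\neq y'$, the values of $\rho^y$ and $\rho^{y'}$ commute up to $\approx$, since this holds for edge groups by \eqref{eq:good}. Let $\rho_i$ be the product of the $\rho^y$. Finally, each class of $L_s^i$ is a union of blocks, and is connected by edges for which $s$ is good: change the other coordinates of the shadow to $y$ one at a time. So $\rho_i\approx\sigma_s$ on $L_s^i$.
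\end{proof}

\subsection{The vote}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
It suffices to find a family of defect at most $\delta/2$ within $O(\delta)$ of the given one. Iterating then gives a Cauchy sequence, whose limit has defect zero. In this proof, implied constants depend only on $Y$ unless a subscript says otherwise. Fix a small $\eta>0$.

Let $U_{ij}$ be the average of $\pi_i(g)\pi_j(g)^*$ over $g\in K_{ij}$. It is a contraction, $U_{ji}=U_{ij}^*$, and $\pi_i(g)U_{ij}=U_{ij}\pi_j(g)$ for $g\in K_{ij}$. Fix a position $i_0$ and put $P=\pi_{i_0}(1)$, so that $\|U_{ij}-P\|\leq2\delta$. On $\mathcal K^I$, consider the self-adjoint contraction $A=\frac1k[U_{ij}]$ and the projection $A_0=\frac1k[P]$. We have $\|A-A_0\|\leq2\delta$, and so $\|A-A^2\|\leq6\delta$. For $g\in K_{I_s}$, let $\Theta_s(g)$ act by $\pi_i(g)$ on the coordinates $i\in I_s$ and by zero elsewhere, and put $E_s=\Theta_s(1)$.

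\textit{Step 1: powers of $A$ are nearly invariant.} We claim that for $p\geq1$ and $g\in L_{st}$,
\begin{equation}\label{eq:power}
\|\Theta_s(g)A^pE_t-E_sA^p\Theta_t(g)\|=O_p(\delta/\sqrt k).
\end{equation}
First let $g\in K_{I\setminus\{l\}}$, where $l\notin I_s\cup I_t$. The $(i,j)$ block of $A^p$ is $1/k$ times the average of $W=U_{ii_1}\cdots U_{i_{p-1}j}$ over all $i_1,\dots,i_{p-1}$. For $i\in I_s$ and $j\in I_t$, we have $\pi_i(g)W=W\pi_j(g)$ unless $l$ occurs among the indices, which has probability at most $p/k$. In every case $\|W-P\|\leq2p\delta$, so the two sides differ by $O_p(\delta)$. Thus each of the at most $k^2$ blocks on the left of \eqref{eq:power} has norm $O_p(\delta/k^2)$, and the whole has norm $O_p(\delta/k)$.

The groups $K_{I\setminus\{l\}}$ with $l\notin I_s\cup I_t$ generate a group that contains $L_{st}$. Indeed, within a class of $L_{st}$ we can change the values on the other clusters to the value on $I_s$ one position at a time, switching the free index between clusters. Apply Lemma~\ref{lem:poincare} to these at most $k$ groups and the vector $E_sA^pE_t$. This proves \eqref{eq:power}.

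\textit{Step 2: rounding.} As $\|A-A^2\|\leq6\delta$, only $O(\delta^2)$ eigenvalues of $A$ lie in $[0.99,0.995]$. Divide this interval into $\lceil\eta^{-2}\rceil$ equal parts, and choose a part that contains $O(\eta^2\delta^2)$ eigenvalues. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues above its left endpoint. Let $f$ be the continuous function that is linear on this part, $0$ to its left and $1$ to its right. Then $\|\Pi-f(A)\|=O(\eta\delta)$ and $\|\Pi-A_0\|=O(\delta)$.

The function $(f(x)-x)/(x-x^2)$ extends continuously to $[-1,1]$. So there is a polynomial $Q$ with $|f(x)-Q(x)|\leq\eta|x-x^2|$ on $[-1,1]$, and then $Q(0)=0$ and $\|f(A)-Q(A)\|\leq6\eta\delta$. We may take $Q$ from a finite list that depends only on $\eta$. If $k$ is large in terms of $\eta$, then \eqref{eq:power} gives
\begin{equation}\label{eq:inv}
\Theta_s(g)\Pi E_t\approx E_s\Pi\Theta_t(g)\qquad(g\in L_{st}),
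\end{equation}
where $\approx$ now means equality up to $O(\eta\delta)$.

\textit{Step 3: every cluster acts on the range $H$ of $\Pi$.} A unit vector $v\in H$ satisfies
\[
0.99\leq\langle v,Av\rangle\leq\frac1k\Bigl(\sum_i\|v_i\|\Bigr)^2.
\]
So the unit vector $(\|v_i\|)_i$ is within $1/6$ of the constant unit vector, and $\|E_sv\|\geq1/3-1/6$. Hence the restriction $R_s$ of $E_s$ to $H$ has a left inverse $R_s^+=(R_s^*R_s)^{-1}R_s^*$ of operator norm at most $6$. Define $\sigma_s(g)=R_s^+\Theta_s(g)R_s$ for $g\in L_s$.

We have $E_s\Pi E_t=R_sR_t^*$. Multiplying \eqref{eq:inv} on the right by $(R_t^+)^*$ gives
\[
\Theta_s(g)R_s\approx R_s\sigma_t(g^{-1})^*,\qquad\text{and so}\qquad\sigma_s(g)\approx\sigma_t(g^{-1})^*\qquad(g\in L_{st}).
\]
The case $t=s$ shows that $\Theta_s(g)R_s\approx R_s\sigma_s(g)$. It follows that $\sigma_s(gh)\approx\sigma_s(g)\sigma_s(h)$ and $\sigma_s(g)^*\sigma_s(g)\approx1$. The general case then gives $\sigma_s\approx\sigma_t$ on $L_{st}$. After replacing each $\sigma_s(g)$ by its unitary polar factor, the hypothesis of Lemma~\ref{lem:rebuild}(2) holds with $\gamma=O(\eta\delta)$.

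Identify $\mathcal K$ isometrically with the constant vectors in $\mathcal K^I$. For $i\in I_s$, both $\Pi\Theta_s(g)\Pi$ and $A_0\Theta_s(g)A_0$ are within $O(\delta)$ of $\frac19\pi_i(g)$. In particular $R_s^*R_s$ is within $O(\delta)$ of $\frac19\Pi$, and so $\|\sigma_s(g)-\pi_i(g)\|=O(\delta)$. We move $H$ into $\mathcal K$ by an isometry that fixes the spaces of all the $\pi_i$.

\textit{Step 4: the new family.} Lemmas~\ref{lem:rebuild}(2) and~\ref{lem:gh} give representations $\pi_i'$ of $K_i$ with $\pi_i'\approx\sigma_s$ on $L_s^i$. By Lemma~\ref{lem:rebuild}(1), this family has defect $O(\eta\delta)$, which is at most $\delta/2$ if $\eta$ is small. Since $L_s^i\subseteq K_{ij}$ for $j\in I_s$, we have $\|\pi_i'(g)-\pi_i(g)\|=O(\delta)$ on each $L_s^i$. By Lemma~\ref{lem:rebuild}(1) again, this holds on all of $K_i$.
\end{proof}

From now on $m$ and $q$ are fixed, and constants may depend on $\Gamma^+$.

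\section{From rank to unitarity}\label{sec:rank}

In this section, $\rho$ assigns to each generator of $\Gamma^+$ an involution in $\GL_d(\C)$, so that the defining relations and the relation $J=-1$ hold up to rank $e>0$. We extend $\rho$ to words. Our goal is the following.

\begin{prop}\label{prop:word}
If $w\notin\N$, then $\rho(z')\rho(z_w)-\rho(z_w)\rho(z')$ has nullity $O((|w|+1)^3e)$.
\end{prop}

We find a good inner product by minimizing an energy, in the spirit of \cite{IN}. The usual squared distance between inner products would be useless here, because an error of small rank can have huge norm. We use instead the divergence studied in \cite{Sra}, whose gradient is bounded.

For positive definite $Q_i,Q_j$, put $B_{ij}=(Q_i+Q_j)^{-1}(Q_i-Q_j)$. This matrix equals $(1+S)^{-1}(1-S)$ with $S=Q_i^{-1}Q_j$, so it is a self-adjoint contraction for the inner product $Q_i$. Below, $\{i,j,l\}=\{1,2,3\}$.

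\begin{lemma}\label{lem:three}
For positive definite $Q_1,Q_2,Q_3$, we have $\sum_i\tr(B_{ij}B_{il})\geq\frac1{150}\sum_{i<j}\tr B_{ij}^2$.
\end{lemma}
\begin{proof}
After a change of basis, $Q_1+Q_2+Q_3=1$. Put $D=\sum_i\|Q_i-\frac13\|^2$, and let
\[
M_i=(Q_i+Q_j)^{-1/2}Q_i(Q_i+Q_l)^{-1/2},\qquad N_i=(Q_i+Q_j)^{1/2}(Q_i+Q_l)^{1/2}.
\]
Expanding $B_{ij}=2(Q_i+Q_j)^{-1}Q_i-1$ gives $\sum_i\tr(B_{ij}B_{il})=4\sum_i\|M_i\|^2-3d$. Also
\[
\sum_i\langle M_i,N_i\rangle=\sum_i\tr Q_i=d,\qquad\sum_i\|N_i\|^2=\sum_i\tr\bigl((1-Q_l)(1-Q_j)\bigr)=\tfrac43d-\tfrac12D.
\]
So $\sum\|M_i-\frac34N_i\|^2\geq0$ gives $\sum\|M_i\|^2\geq\frac34d+\frac9{32}D$. The left side of the lemma is therefore at least $\frac98D$.

Put $X=Q_i+Q_j=1-Q_l$. The matrix $B_{ij}$ is similar to the Hermitian contraction $B=X^{-1/2}(Q_i-Q_j)X^{-1/2}$. We have
\[
\|\tfrac23B-(Q_i-Q_j)\|=\|\tfrac23B-X^{1/2}BX^{1/2}\|\leq2\bigl\|X^{1/2}-\sqrt{2/3}\bigr\|\leq3\|Q_l-\tfrac13\|.
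\]
Hence $\|B\|\leq7\sqrt D$, and $\sum_{i<j}\tr B_{ij}^2\leq147D$.
\end{proof}

\begin{lemma}\label{lem:unitary}
There are an inner product on $\C^d$ and unitary matrices $u(x)$, one for each generator, with the following property. For every word $g$ of length $\ell\geq1$, we can write $\rho(g)-u(g)=A+B$ with $\rank A+\|B\|^2=O(\ell^3e)$.
\end{lemma}
\begin{proof}
Choose positions $1,2,3$ in different clusters. Fix a word for each element of $K_i^+$, with the empty word for the identity. The vectors $v$ with $\rho(g)\rho(h)v=\rho(gh)v$ for all $g,h\in K_i^+$ form an invariant subspace of codimension $O(e)$. Letting $K_i^+$ act trivially on a complement, we get an exact representation $\rho_i$ that agrees with $\rho$ up to rank $O(e)$.

Let $Q_i$ range over the $\rho_i$-invariant positive definite matrices, and consider
\[
\mathcal E=\sum_{i<j}\bigl(2\log\det(Q_i+Q_j)-\log\det Q_i-\log\det Q_j\bigr)\geq0.
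\]
This is a smooth function on a product of complete symmetric spaces, so there are points at which its gradient is arbitrarily small. Let $M$ be $Q_i$-self-adjoint and commute with $\rho_i$. The derivative of $\mathcal E$ along $Q_i\exp(tM)$ at $t=0$ is $\tr((B_{ij}+B_{il})M)$. So, writing $P_i$ for the average over conjugation by $\rho_i(K_i^+)$, we can arrange that
\[
\|P_i(B_{ij}+B_{il})\|^2\leq e\qquad(i=1,2,3).
\]
Here the norm is taken with respect to $Q_i$.

For $g\in K_{ij}^+$, the matrix $\rho_i(g)$ preserves $Q_i$ exactly, and preserves $Q_j$ up to rank $O(e)$. So conjugating the contraction $B_{ij}$ by it changes $B_{ij}$ by a matrix of rank $O(e)$ and operator norm at most $2$. Thus $B_{ij}$ is within $O(\sqrt e)$ of a $K_{ij}^+$-invariant operator. By \eqref{eq:gen} and our choice of $q$,
\[
\tr(B_{ij}B_{il})\leq\langle P_iB_{ij},P_iB_{il}\rangle+\tfrac1{300}\|B_{ij}\|\|B_{il}\|+O\bigl(\sqrt e\,(\|B_{ij}\|+\|B_{il}\|)\bigr).
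\]
The first term on the right is at most $\frac14\|P_i(B_{ij}+B_{il})\|^2\leq e$. Put $\beta^2=\sum_{i<j}\tr B_{ij}^2$. Summing over $i$ and using Lemma~\ref{lem:three}, we get $\beta^2/150\leq3e+\beta^2/300+O(\beta\sqrt e)$. So $\beta^2=O(e)$.

Take $Q_1$ as the inner product, and put $S_j=Q_1^{-1}Q_j$. The matrices $u_j(g)=S_j^{1/2}\rho_j(g)S_j^{-1/2}$ are unitary. Given $\ell$, obtain $X_j$ from $S_j^{1/2}$ by replacing with $1$ each eigenvalue at distance more than $1/2\ell$ from $1$. Since $\tr B_{1j}^2=O(e)$, we have
\[
\rank(S_j^{1/2}-X_j)=O(\ell^2e),\qquad\|X_j-1\|^2=O(e),\qquad\|X_j^{\pm1}\|_\op\leq1+1/\ell.
\]
So $\rho_j(g)=X_j^{-1}u_j(g)X_j$ up to rank $O(\ell^2e)$. Write each generator $x$ of $\Gamma^+$ as a fixed product of elements of $K_1^+,K_2^+,K_3^+$, and let $u(x)$ be the corresponding product of the $u_j$. For a word of length $\ell$, the rank errors add up to $O(\ell^3e)$. The remaining product has bounded partial products, so it is within $O(\ell\sqrt e)$ of $u(g)$.
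\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
If two unitaries differ by $A+B$, then their distance is at most $2\sqrt{\rank A}+\|B\|$, as one sees by projecting onto the image of $A$ and onto its complement. So the matrices $u(x)$ of Lemma~\ref{lem:unitary} satisfy the relations of $\Gamma^+$, and $J=-1$, up to $O(\sqrt e)$ in norm. Lemma~\ref{lem:gh} turns them into a family of defect $O(\sqrt e)$. Proposition~\ref{prop:stab} then gives a finite-dimensional representation $\pi$ of $\Gamma$ with $\|\pi(x)-u(x)\|=O(\sqrt e)$ for every generator $x$ of $\Gamma$.

Let $\Gamma$ act by conjugation on the operators on the space of $\pi$. Consider the root subgroups on the edges of $X^*$ that avoid $o$. They commute with $z$ in $\Gamma^+$, so they move $\pi(1)u(z)\pi(1)$ by $O(\sqrt e)$. Any two of them lie in a common $K_i$, by \eqref{eq:good}. So Lemma~\ref{lem:poincare} gives an operator $\zeta$ that is fixed by all of them, and hence by $H_o$, with $\|\zeta-u(z)\|=O(\sqrt e)$.

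By Lemma~\ref{lem:token}(1), the map $w\mapsto\pi(T_w)$ makes the space of $H_o$-invariant operators into a finite-dimensional representation of $\Delta$. Finitely generated linear groups are residually finite \cite{Mal}, so a word $w\notin\N$ acts trivially there. Thus $\pi(T_w)$ fixes $\zeta$, and
\[
\|u(z_w)-u(z)\|=O((|w|+1)\sqrt e).
\]
Since $z'zz'=zJ$, the unitaries $u(z')$ and $u(z_w)$ anticommute up to an error of the same order. By Lemma~\ref{lem:unitary}, the commutator in the statement therefore equals $2U+A+B$, where $U$ is unitary and $\rank A+\|B\|^2=O((|w|+1)^3e)$. On the intersection of its kernel with $\ker A$ we have $B=-2U$. So its nullity is at most $\rank A+\|B\|^2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:approx} and~\ref{cor:rank}}\label{sec:proof}

Identify $\mathcal A$ with $\{1,\dots,r-1\}$. Draw independent uniform symbols from $\{0,\dots,r-1\}$, and let $w$ be the word read before the first $0$. The probability that $w\in\N$ is
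\[
\omega=\sum_{w\in\N}r^{-|w|-1}.
\]
This number is uncomputable. Otherwise we could decide whether $w\in\N$, by enumerating $\N$ until the partial sum exceeds $\omega-r^{-|w|-1}$. This would contradict Theorem~\ref{thm:slob}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:graph}, it suffices to find a system of value $\omega$. We introduce a variable $Z$ that is forced to behave like $z_w$ for the random word $w$. The variables are the generators of $\Gamma^+$, together with $x^*,Z,Z^+,S,S'$, and $c_i$ for $0\leq i<r$, and $t_i,Z_i$ for $1\leq i<r$. Write $Z_0=z$ and $p_i=(1-c_i)/2$. We impose:
\begin{enumerate}
\item the defining relations of $\Gamma^+$, and $J=-1$;
\item $p_ip_j=0$ for $i\neq j$, and $c_0\cdots c_{r-1}=J$, and $t_ic_0t_i=c_i$;
\item every $c_i$ and $t_i$ commutes with $Z$ and with the generators of $\Gamma^+$;
\item $Z_i=T_iZT_i^{-1}$ for $i\geq1$, and $p_i(1-Z^+Z_i)=0$ for $i\geq0$;
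\item $S$ and $S'$ commute with the generators of $\Gamma^+$, and $Z^+=S'SZSS'$;
\item $z'Zz'=Zx^*$.
\end{enumerate}
By naming products and intermediate conjugates with new variables, we write all of these as equations, clauses and conjugacies. We then remove the conjugacies by Lemma~\ref{lem:conj}. The relations imply that $\sum p_i=1$ and $Z^+=\sum p_iZ_i$.

\textit{Property (b).} Fix $\ell$, and take the representation of Lemma~\ref{lem:honest} for the words of length at most $\ell$. Tensor it with the space whose basis consists of the strings $(i_0,\dots,i_\ell)$ over $\{0,\dots,r-1\}$. Let $p_i$ project onto the strings with $i_0=i$, and let $t_i$ exchange the values $0$ and $i$ of $i_0$. For a string, let $w(\cdot)$ be its longest prefix without a $0$. On the block $(i_0,\dots,i_\ell)$, put
\[
Z=z_{w(i_1,\dots,i_\ell)},\qquad Z^+=z_{w(i_0,\dots,i_{\ell-1})}.
\]
These two matrices are conjugate by a cyclic shift of the strings, which is a product of two reflections $S,S'$. Define $Z_i$ and $x^*$ by (4) and (6).

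All equations and conjugacies now hold exactly. In each conjugacy $xyx=z$, the matrices in the roles of $y$ and $z$ commute. For those that involve $Z$, this is because all their blocks are, up to sign, conjugates of $z$ by elements of $\Gamma$. So Lemma~\ref{lem:conj} applies. The only relations that can fail are the clauses in (4), and they fail only on the blocks where none of $i_1,\dots,i_\ell$ is $0$. These blocks form a fraction $(1-1/r)^\ell$ of the space. Finally, $x^*=1$ exactly on the blocks with $w(i_1,\dots,i_\ell)\in\N$. Letting $\ell\to\infty$ proves (b).

\textit{Property (a).} Take an $e$-solution of dimension $d$. For a word $w$ and a matrix $X$, put
\[
M_w(X)=z'\,T_wXT_w^{-1}-T_wXT_w^{-1}\,z'.
\]
Let $f(w)$ and $f_0(w)$ be the nullities of $M_w(Z)$ and $M_w(z)$. By (6), the score is $f(\varnothing)+O(e)$. The statements in the next paragraph hold up to errors of rank $O((|w|+1)e)$.

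By (5), $M_w(Z)$ is conjugate to $M_w(Z^+)=\sum_ip_iM_w(Z_i)$. By (3) and (4), each $M_w(Z_i)$ commutes with all $p_j$ and $t_j$. So the rank of the sum is $\sum_i\rank(p_iM_w(Z_i))$. Also, for fixed $i$, the $r$ matrices $p_jM_w(Z_i)$ are conjugate to one another, and their ranks add up to $\rank M_w(Z_i)$. Finally, $M_w(Z_i)=M_{wi}(Z)$ for $i\geq1$.

Therefore
\[
f(w)\leq\frac1r\Bigl(f_0(w)+\sum_{i=1}^{r-1}f(wi)\Bigr)+O((|w|+1)e).
\]
Iterate this, starting from the empty word. After $\ell$ steps the remaining terms contribute at most $(1-1/r)^\ell d$, so
\[
f(\varnothing)\leq\sum_wr^{-|w|-1}\bigl(f_0(w)+O((|w|+1)e)\bigr).
\]
For $w\in\N$ we use $f_0(w)\leq d$. For $w\notin\N$, Proposition~\ref{prop:word} gives $f_0(w)=O((|w|+1)^3e)$. The length of the random word has a finite third moment, so $f(\varnothing)\leq\omega d+O(e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
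Let $G$ be the graph of Theorem~\ref{thm:main}, and let $N=|V(G)|$. By \cite[Theorem 3]{BC}, $\Hf(G^{\boxtimes t};\F)=h^t$. So the algorithm would determine $h$ within a factor $g(N^t)^{1/t}$, which is computable and tends to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $G$ be the same graph. For subspaces $X_v$ indexed by its vertices, put
\[
D=\dim\sum_vX_v,\qquad d_v=\dim\Bigl(X_v+\sum_{u\not\sim v}X_u\Bigr)-\dim\sum_{u\not\sim v}X_u.
\]
By Schrijver's formulation of $\Hf$, recorded in \cite[Section 2.1]{BC}, $h$ is the infimum of $D/\min_vd_v$. Direct sums show that the closure of the set of vectors $(d_v/D)_v$ is convex. By the minimax theorem, for every positive rational $h'<h$ there is a rational probability vector $(p_v)$ such that $D\geq h'\sum_vp_vd_v$ is a valid linear rank inequality. Conversely, the validity of such an inequality implies $h'\leq h$. An enumeration of the valid inequalities on $|V(G)|$ subspaces would therefore produce lower bounds converging to $h$. A search through the representations of $G$ over $\Q$ produces upper bounds converging to $h$. Together these would compute $h$.
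\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with some questions that our method leaves open.
\begin{itemize}[leftmargin=*,itemsep=4pt]
\item Is $\Hf(G;\F)$ computable when $\F$ has positive characteristic? Section~\ref{sec:rank} relies on positive definite forms, and we have no substitute for them. A negative answer would show that the linear index coding rate over a finite field is uncomputable.

\item Is $\Theta(G)$ a computable real number for every graph $G$? Alon and Lubetzky \cite{AL} drew attention to the difficulty of approximating $\Theta$. Theorem~\ref{thm:main} shows that a natural point of the asymptotic spectrum can take uncomputable values. However, $\Theta$ is the minimum over the whole spectrum \cite{Zui}, and the theorem says nothing about that minimum.

\item Which real numbers are values of $\Hf(\,\cdot\,;\Q)$? Each value is the limit of a computable decreasing sequence of rationals. Does every such limit occur, up to a rational affine transformation?

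\item Our graph is enormous. What is the least number of subspaces for which Corollary~\ref{cor:rank} holds? It is at least six, since for five subspaces finitely many inequalities suffice \cite{DFZ}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ALT} V.~Alekseev, J.~Liu and A.~Thom. Spectral gap, internality of relative commutants, and non-hyperlinear groups. arXiv:2609.37761, 2026.

\bibitem{AL} N.~Alon and E.~Lubetzky. The Shannon capacity of a graph and the independence numbers of its powers. \emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem{Bla} A.~Blasiak. \emph{A graph-theoretic approach to network coding}. PhD thesis, Cornell University, 2013.

\bibitem{BKL} A.~Blasiak, R.~Kleinberg and E.~Lubetzky. Broadcasting with side information: bounding and approximating the broadcast rate. \emph{IEEE Trans. Inform. Theory}, 59, 2013.

\bibitem{BW} M.~R. Bridson and H.~Wilton. The triviality problem for profinite completions. \emph{Invent. Math.}, 202, 2015. arXiv:1401.2273.

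\bibitem{BC} B.~Bukh and C.~Cox. On a fractional version of Haemers' bound. \emph{IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{CM} H.~S.~M. Coxeter and W.~O.~J. Moser. \emph{Generators and relations for discrete groups}. Springer, fourth edition, 1980.

\bibitem{DGLT} M.~De~Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom. Stability, cohomology vanishing, and nonapproximable groups. \emph{Forum Math. Sigma}, 8, 2020.

\bibitem{DOT} M.~De~Chiffre, N.~Ozawa and A.~Thom. Operator algebraic approach to inverse and stability theorems for amenable groups. \emph{Mathematika}, 65, 2019.

\bibitem{DFZ} R.~Dougherty, C.~Freiling and K.~Zeger. Linear rank inequalities on five or more variables. arXiv:0910.0284, 2009.

\bibitem{DJ} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and their automorphism groups. \emph{Invent. Math.}, 150, 2002.

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.}, 179, 2010.

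\bibitem{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math.}, 97, 1973.

\bibitem{GH} W.~T. Gowers and O.~Hatami. Inverse and stability theorems for approximate representations of finite groups. \emph{Sb. Math.}, 208, 2017.

\bibitem{Hae} W.~Haemers. On some problems of Lov\'asz concerning the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25, 1979.

\bibitem{IN} H.~Izeki and S.~Nayatani. Combinatorial harmonic maps and discrete-group actions on Hadamard spaces. \emph{Geom. Dedicata}, 114, 2005.

\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.

\bibitem{Kas} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.}, 5, 2011.

\bibitem{KY} L.~K\"uhne and G.~Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465, 2022.

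\bibitem{NP} Linear rank cones are not polyhedral. Preprint, arXiv:2612.07556, 2026.

\bibitem{Lov} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25, 1979.

\bibitem{Mal} A.~I. Malcev. On isomorphic matrix representations of infinite groups. \emph{Mat. Sbornik}, 8, 1940.

\bibitem{RTV} L.~Rowen, M.~Teicher and U.~Vishne. Coxeter covers of the symmetric groups. \emph{J. Group Theory}, 8, 2005.

\bibitem{Sha} C.~E. Shannon. The zero error capacity of a noisy channel. \emph{IRE Trans. Inform. Theory}, 2, 1956.

\bibitem{Slo} A.~M. Slobodskoi. Undecidability of the universal theory of finite groups. \emph{Algebra i Logika}, 20, 1981.

\bibitem{Slf} W.~Slofstra. The set of quantum correlations is not closed. \emph{Forum Math. Pi}, 7, 2019. arXiv:1703.08618.

\bibitem{Sra} S.~Sra. Positive definite matrices and the S-divergence. \emph{Proc. Amer. Math. Soc.}, 144, 2016.

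\bibitem{Ste} R.~Steinberg. \emph{Lectures on Chevalley groups}. Yale University, 1968.

\bibitem{TV} A.~Taller and T.~Vidick. Approximating the quantum value of an LCS game is RE-hard. arXiv:2507.22444, 2025.

\bibitem{Zui} J.~Zuiddam. The asymptotic spectrum of graphs and the Shannon capacity. \emph{Combinatorica}, 39, 2019.

\end{thebibliography}

\end{document}
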